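\documentclass[12pt]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\renewcommand\S{\mathcal{S}}
\newcommand\M{\mathcal{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\ }{\hfill$\diamondsuit$\smallskip}

\title{Sharp Degeneracy Bounds and Colorings of Squares\\ of Graphs with Forbidden Cycle Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every set of cycle lengths, finite or infinite, whose exclusion
forces planar graphs to satisfy $\chi(G^2)\le\Delta(G)+C$ for some constant $C$.
These are the sets that contain $4$ and the sets that contain all of
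$6,10,14,\ldots$. The answer is the same for list coloring, and in every proper
minor-closed class that contains the planar graphs. This extends a theorem of
Choi, Cranston, and Pierron on finite sets. They also showed that $G^2$ is
$(\Delta(G)+72)$-degenerate when $G$ is planar and has no 4-cycles. We replace
$72$ by $8$, and by $4$ when $\Delta(G)\ge142$. Both constants are best possible.
\end{abstract}

\section{Introduction}

Two vertices of a graph $G$ are adjacent in its \emph{square}, $G^2$, when their
distance in $G$ is 1 or 2. We write $\Delta$ for the maximum degree of $G$, and
$\chi$ and $\chi_\ell$ for the chromatic and list-chromatic numbers. A graph is
\emph{$k$-degenerate} if each of its nonempty induced subgraphs has a vertex of
degree at most $k$.

Always $\chi(G^2)\ge\Delta+1$. Wegner~\cite{Wegner} found planar graphs with
$\chi(G^2)=\lfloor\frac32\Delta\rfloor+1$, and conjectured that no planar graph
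with $\Delta\ge8$ needs more colors. Havet et al.~\cite{HHMR} proved this
asymptotically, Amini et al.~\cite{AEH} extended their result to all surfaces,
and Lu and Wang~\cite{LW} recently proved the conjecture for large $\Delta$.
Without short cycles, far fewer colors are needed. For large $\Delta$, a planar
graph satisfies $\chi(G^2)\le\Delta+2$ if its girth is at least 6~\cite{DKNS},
or even at least 5~\cite{BCP}.

Choi, Cranston, and Pierron~\cite{CCP} asked which cycle lengths must be excluded
from planar graphs to force $\chi(G^2)\le\Delta+C$. They showed that a
\emph{finite} set of lengths has this effect exactly when it contains 4. For
planar graphs with no 4-cycles they proved that $G^2$ is
$(\Delta+72)$-degenerate, which is still the bound recorded in the 2026 version
of Cranston's survey~\cite{survey}. They also proved that $\Delta+2$ colors
suffice once $\Delta$ is at least about $7\cdot10^{12}$. For the chromatic number
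alone, work on $L(p,q)$-labelings gives the bounds $\Delta+48$, due to Wang and
Cai~\cite{WC}, and $\Delta+10$, due to Zhu et al.~\cite{ZHCL}.\footnote{These two
bounds are quoted from memory and have not been checked against the originals.
Nothing below depends on them.}

We answer the question for all sets of lengths, and we find the optimal constants
for degeneracy. For a class $\M$ of graphs and a set $\S$ of positive integers,
let $\M_\S$ consist of the graphs in $\M$ that have no cycle with length in $\S$.

\begin{mainthm}
Let $\M$ be a proper minor-closed class containing all planar graphs, and let
$\S$ be any set of positive integers.
\begin{enumerate}[(a)]
\item There is a constant $C$ with $\chi(G^2)\le\Delta(G)+C$ for all $G\in\M_\S$
if and only if $4\in\S$ or $\{6,10,14,\ldots\}\subseteq\S$. The same holds with
$\chi_\ell$ in place of $\chi$.
\item There is a constant $C$ such that $G^2$ is $(\Delta(G)+C)$-degenerate for
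all $G\in\M_\S$ if and only if $4\in\S$ or $\{6,8,10,\ldots\}\subseteq\S$.
\item If $G$ is planar and has no 4-cycles, then $G^2$ is
$(\Delta(G)+8)$-degenerate. If also $\Delta(G)\ge142$, then $G^2$ is
$(\Delta(G)+4)$-degenerate. Neither $8$ nor $4$ can be decreased.
\end{enumerate}
\end{mainthm}

The two bounds in (c) are proved in Sections~\ref{sec2} and~\ref{sec3}, and the
``if'' parts of (a) and (b) in Section~\ref{sec4}. The constant obtained in
Section~\ref{sec4} is very large. We do not lower the threshold in~\cite{CCP} for
$\Delta+2$ colors. We begin with the constructions. The first is taken
from~\cite{CCP}.

\begin{lem}
The conditions on $\S$ in (a) and (b) are necessary.
\end{lem}

\begin{proof}
Fix $k\ge3$ with $4,2k\notin\S$. Take $t$ parallel copies of each edge of a
$k$-cycle, and subdivide every edge once. The resulting graph $G$ is planar, has
$\Delta=2t$, and has no cycle length other than $4$ and $2k$. The $kt$
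subdivision vertices induce a $(3t-1)$-regular subgraph of $G^2$. When $k$ is
odd, this subgraph has independence number $(k-1)/2$, so
$\chi(G^2)\ge\Delta+2t/(k-1)$. Now let $t$ grow.
\end{proof}

\begin{lem}
There is a planar graph with no 4-cycles whose square has minimum degree
$\Delta+8$. For each even $\Delta\ge4$, there is one with maximum degree $\Delta$
whose square has minimum degree $\Delta+4$.
\end{lem}

\begin{proof}
The line graph of the dodecahedron is planar and 4-regular. Since the
dodecahedron is cubic and has girth 5, this line graph has no 4-cycle, and its
square is 12-regular.

For the second graph, take vertices $a$, $b$, and $x_i,y_i$ for
$i\in\mathbb{Z}_\Delta$. Add the paths $ax_iy_ib$, the edges $x_ix_{i+1}$ for $i$
even, and the edges $y_iy_{i+1}$ for $i$ odd. This graph is planar. No two $x_i$
have a common neighbor other than $a$, no two $y_i$ have one other than $b$, and
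deleting $a$ and $b$ leaves a $2\Delta$-cycle. So there is no 4-cycle. In the
square, $x_i$ is adjacent to $a,b,y_{i-1},y_i,y_{i+1}$ and the other $x_j$, so it
has degree $\Delta+4$. The same holds for $y_i$, while $a$ and $b$ have degree
$2\Delta$.
\end{proof}

\section{Graphs with no 4-cycles}
\label{sec2}

A \emph{$k$-vertex} has degree $k$, and a \emph{$k^+$-vertex} has degree at least
$k$. We use the same notation for faces and their lengths $\ell(f)$. The
neighborhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$.

\begin{thm}
\label{thm8}
If $G$ is a planar graph with no 4-cycles, then $G^2$ is $(\Delta+8)$-degenerate.
\end{thm}

As in~\cite{CCP}, we use discharging. However, instead of a minimal
counterexample we study a set $X$ that induces a subgraph of large minimum degree
in $G^2$. Vertices outside $X$ matter only because they join vertices of $X$, so
we are free to simplify them.

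\subsection{Reductions}
\label{sec:red}

This subsection is used again in Section~\ref{sec3}, so we fix $m\in\{5,9\}$. Let
$G$ be a plane graph with no 4-cycles and maximum degree $\Delta$. Suppose that
$X\subseteq V(G)$ is nonempty and that $G^2[X]$ has minimum degree at least
$\Delta+m$. We modify $G$ as follows, keeping the number $\Delta$ fixed.
\begin{enumerate}[(1)]
\item Delete every edge with both ends outside $X$.
\item One at a time, delete each 3-vertex outside $X$, and join each pair of its
neighbors by a new path of length 2. The new vertices are not in $X$. (This
operation comes from~\cite{CCP}.)
\item Delete each vertex outside $X$ that has degree at most 1, or is a 2-vertex
on a triangle.
\end{enumerate}
These steps preserve planarity and do not change $G^2[X]$. Step (2) creates no
4-cycle, since the deleted vertex was the only common neighbor of each pair.
Finally, restrict $G$ and $X$ to one component that meets $X$.

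Call a 2-vertex outside $X$ a \emph{ghost}. The vertices outside $X$ now form an
independent set, each is a ghost or a $4^+$-vertex, and no ghost lies on a
triangle. An edge is \emph{solid} if neither end is a ghost. For a non-ghost $v$,
let $d^*(v)$ be the number of solid edges at $v$. Every solid edge is an edge of
the original graph, so $d^*(v)\le\Delta$.

Given a non-ghost $v$, we write $s=d^*(v)$. We write $k$ for the number of ghosts
adjacent to $v$, and $t$ for the number of 3-faces at $v$. Let $u_1,\ldots,u_s$
be the non-ghost neighbors of $v$, let $d_i=d^*(u_i)$, and order them so that
$d_1\ge\cdots\ge d_s$. Let $j$ be the number of $u_i$ outside $X$.

No edge lies on two 3-faces, because $G$ has no 4-cycle and is not a triangle.
Hence the 3-faces at $v$ use disjoint pairs of the $u_i$.

\begin{lem}
\label{count}
Every $v\in X$ satisfies $k+d_1+\cdots+d_s\ge\Delta+m+2t+j$. So if $s\ge1$, then
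\[k+d_2+\cdots+d_s\ge m+2t+j.\]
\end{lem}

\begin{proof}
For $u\in N(v)$, let $A_u=(N[u]\cap X)\setminus\{v\}$. These sets cover the
neighbors of $v$ in $G^2[X]$. If $u$ is a ghost, then $|A_u|=1$. Otherwise
$|A_u|\le d^*(u)$, and $|A_u|=d^*(u)-1$ when $u\notin X$.

Let $vuu'$ be a 3-face. If $u,u'\in X$, then $A_u$ and $A_{u'}$ both contain $u$
and $u'$, so $|A_u\cup A_{u'}|\le d^*(u)+d^*(u')-2$. If $u\notin X$, then
$u'\in X$ and $|A_{u'}|\le d^*(u')-1$. In this case both sets contain $u'$, so
$|A_u\cup A_{u'}|\le d^*(u)+d^*(u')-3$. Summing gives the first inequality. The
second follows since $d_1\le\Delta$.
\end{proof}

In particular, $G$ has minimum degree at least 2. So $G$ has no 4-face, and each
5-face is bounded by a cycle.

Give each vertex $v$ charge $9d(v)-30$ and each face $f$ charge $6\ell(f)-30$. By
Euler's formula, the total is $-60$. Both of our discharging arguments start with
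two rules.
\begin{enumerate}
\item[(R1)] Each 3-face takes 4 from each of its vertices.
\item[(R2)] Each ghost takes 6 from each of its neighbors.
\end{enumerate}
Now all faces and ghosts have nonnegative charge. Let $p(e)=7$ if the edge $e$
lies on a 3-face, and $p(e)=9$ otherwise. Each non-ghost $v$ now has charge
\begin{equation}
\label{mu}
\mu(v)=9s+3k-4t-30=3k-30+\sum_{\text{solid }e\ni v}p(e).
\end{equation}

\subsection{Discharging}

\noindent\textit{Proof of Theorem~\ref{thm8}.}
If the theorem fails, then Section~\ref{sec:red} applies with $m=9$. A
\emph{donor} is a non-ghost $u$ with $d^*(u)\ge5$. A vertex is \emph{plain} if it
is a 2-vertex of $X$ on no 3-face. By Lemma~\ref{count}, both neighbors of a
plain vertex are donors with $d^*\ge9$. Define a nondecreasing function $g$ by
\[
\begin{array}{c|ccccccc}
s&5&6&7&8&9&10&\ge11\\ \hline
g(s)&1&2&5/2&3&3&4&17/4
\end{array}
\]
and note that $s(7-g(s))\ge30$ for all $s\ge5$. After (R1) and (R2), apply the
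following rules in order.
\begin{enumerate}
\item[(R3)] Each plain vertex takes 6 from each of its neighbors.
\item[(R4)] Each donor $u$ sends $g(d^*(u))+p(uv)-7$ along each solid edge $uv$
for which $v$ is not plain. This charge stays on the edge if $v$ is a donor, and
otherwise goes to $v$.
\item[(R5)] Each $6^+$-face gives 1 to the vertex at each of its corners. For
each 5-face $uxww'x'$ with $x$ and $x'$ plain, the edge $ww'$ gives 1 to $u$.
\item[(R6)] Each edge that joins two donors and lies on a 3-face gives its
remaining charge to the third vertex of that face.
\item[(R7)] Each 4-vertex outside $X$ takes $\frac12$ from each non-donor with
which it shares a 3-face.
\end{enumerate}
We show that all final charges are nonnegative, which contradicts the total of
$-60$.

A $6^+$-face ends with $5\ell(f)-30\ge0$. If an edge $ww'$ gives charge by (R5),
then $d^*(w),d^*(w')\ge9$, so it received at least 6 by (R4). It gives at most 2
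by (R5), and at most 1 if it lies on a 3-face. So edges and faces end with
nonnegative charge. A 4-vertex outside $X$ has $\mu=6-4t$ and gives nothing away.
If $\mu<0$, then $t=2$, and the vertex gets at least $\frac12$ from each neighbor
by (R4) or (R7). It remains to consider donors, and non-donors in $X$.

\begin{clm}
Every donor $v$ ends with nonnegative charge.
\end{clm}

\begin{clmproof}
Of each term $p(e)$ in~\eqref{mu}, the vertex $v$ keeps 3 if $e$ leads to a plain
vertex, and otherwise keeps $7-g(s)$. If $s\le8$, then $v$ has no plain neighbor.
If $s\ge10$, then $3\ge7-g(s)$. In both cases $v$ ends with at least
$s(7-g(s))-30\ge0$.

Let $s=9$, and let $n$ be the number of $u_i$ that are not plain. Then $v$ has
$3k+n-3$ after (R4), so we may assume that $k=0$ and $n\le2$. Now at least five
of the nine corners at $v$ lie between two plain neighbors. Each of these corners
is in a $5^+$-face, so $v$ gets 1 for it by (R5).
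\end{clmproof}

\begin{clm}
Every non-donor $v\in X$ ends with nonnegative charge.
\end{clm}

\begin{clmproof}
The vertex $v$ has no plain neighbor, so after (R2) it gives charge only by (R7).
Say it does so to $q$ neighbors. Each of them has $d^*=4$, and
$q\le\min\{t,j\}$. We must show that $v$ receives at least
\[\nu=30+4t+\tfrac q2-9s-3k.\]
If $s=0$, then $k\ge10$ by Lemma~\ref{count}. If $s=1$, then $k\ge9$. In both
cases $\nu\le0$. For larger $s$ we use $k+d_2+\cdots+d_s\ge9+2t+q$.

\emph{Case 1: $s=2$ and $t=0$.} Here $\nu=12-3k$. If $k=0$, then $v$ is plain and
receives 12. If $k=1$, then $d_2\ge8$, so $v$ receives at least 10. If
$k\in\{2,3\}$, then $d_2\ge6$, so $v$ receives at least 8.

\emph{Case 2: $s=2$ and $t=1$.} Here $\nu=16+\frac q2-3k$, so assume $k\le5$. Now
$d_2\ge11-k\ge6$, and hence $q=0$. By (R4) and (R6), $v$ receives at least
$4g(d_2)-1$. For $k=0,1,2$ this is at least $16,15,11$, respectively, and for
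$k\ge3$ it is at least 7. Each amount is at least $\nu$.

\emph{Case 3: $s=3$ and $t=0$.} Here $\nu=3-3k$. If $k=0$, then $d_2\ge5$, so $v$
receives at least 6.

\emph{Case 4: $s=3$ and $t=1$.} Here $\nu=7+\frac q2-3k$, so assume $k\le2$. Now
$d_2+d_3\ge11-k+q$, so $u_1$ and $u_2$ are donors.

First suppose that the 3-face is $vu_1u_2$, so $q=0$. If $d_2\ge6$, then $v$
receives at least $4g(d_2)-1\ge7$. If $d_2=5$, then $k\ge1$ and $u_1u_2$ loses
nothing by (R5), so $v$ receives at least $4\ge\nu$.

Otherwise one of $vu_1$ and $vu_2$ lies on no 3-face, so $u_1$ and $u_2$ together
send $v$ at least $2g(d_2)+2$. If $q=1$, then $d_3=4$ and $d_2\ge8-k$. So $v$
receives at least 8 when $k=0$, and at least 6 when $k\ge1$. If $q=0$ and
$k\ge1$, then $v$ receives at least $4\ge\nu$. If $q=k=0$, then either $d_2\ge7$,
or $d_2=6$ and $u_3$ is also a donor. Either way, $v$ receives at least 7.

\emph{Case 5: $s=4$.} Here $\nu>0$ only if $t=2$ and $k=0$. Then
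$\nu=2+\frac q2\le3$ and $d_2+d_3+d_4\ge13+q$. If $d_2\ge6$, then $v$ receives at
least 4. Otherwise at least $1+q$ of $d_2,d_3,d_4$ equal 5. Since $u_1$ is also a
donor, $v$ receives at least $2+q$.
\end{clmproof}

This proves Theorem~\ref{thm8}.\hfill$\square$

\medskip
The chromatic, list-chromatic, paint, Alon--Tarsi, and correspondence chromatic
numbers of a $k$-degenerate graph are all at most $k+1$; see~\cite{CCP} for the
definitions. So we have the following.

\begin{cor}
\label{cor9}
If $G$ is a planar graph with no 4-cycles, then each of these five parameters of
$G^2$ is at most $\Delta+9$. In particular, $G$ satisfies Wegner's conjecture
when $\Delta\ge16$.
\end{cor}

\section{Graphs with no 4-cycles and $\Delta$ large}
\label{sec3}

The next theorem lowers the bound in Corollary~\ref{cor9} to $\Delta+5$ when
$\Delta\ge142$.

\begin{thm}
\label{thm4}
If $G$ is a planar graph with no 4-cycles and $\Delta\ge142$, then $G^2$ is
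$(\Delta+4)$-degenerate.
\end{thm}

\noindent\textit{Proof.}
If the theorem fails, then Section~\ref{sec:red} applies with $m=5$. A non-ghost
is \emph{big} if $d^*\ge30$, and \emph{small} otherwise. By Lemma~\ref{count},
\begin{equation}
\label{nobig}
k\ge147-29s\qquad\text{for each $v\in X$ with no big neighbor.}
\end{equation}
A vertex $v\in X$ is \emph{needy} if it has exactly one big neighbor, necessarily
$u_1$, and matches a row of the table below. The last column follows from
Lemma~\ref{count}.
\[
\begin{array}{c|l|c|l}
\text{type}&\text{description}&\text{demand}&\text{consequence}\\ \hline
\mathrm{A}&s=2,\ t=0,\ k=0&4&d_2\ge5,\text{ and }d_2\ge6\text{ if }u_2\notin X\\
\mathrm{B}&s=2,\ t=0,\ k=1&1&d_2\ge4\\
\mathrm{C}&s=2,\ t=1,\ k\le3&10-3k&d_2\ge7-k\\
\mathrm{D}&s=3,\ t=1,\ k=0,\ u_1\text{ on the 3-face}&1&d_2\ge4
\end{array}
\]
After (R1) and (R2), apply the following rules.
\begin{enumerate}[(S1)]
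\item Each big vertex sends $p(e)-1$ along each solid edge $e$ at it. If the
other end of $e$ is small, then that end receives the charge. If both ends are
big, then the charge goes to the third vertex of the 3-face containing $e$, if
there is one, and otherwise stays on $e$.
\item Each needy vertex takes its demand from its neighbor $u_2$.
\item Each 4-vertex outside $X$ that lies on two 3-faces and has no big neighbor
takes $\frac12$ from each neighbor.
\end{enumerate}
Big vertices give nothing by (S2) or (S3), so they end with at least $s-30\ge0$.
The next two claims treat the small vertices.

\begin{clm}
Every small vertex $v$ with $s\le3$ ends with nonnegative charge.
\end{clm}

\begin{clmproof}
Note that $v\in X$, and that $v$ gives nothing by (S2). By (S3) it gives at most
$\frac12$, and only if it lies on a 3-face with no big vertex.

If $v$ has no big neighbor, then $k\ge60$ by~\eqref{nobig}, which suffices.
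Suppose $v$ has at least two big neighbors, so it gives nothing by (S3). If
$(s,t)=(2,1)$, then $\mu(v)\ge-16$ and $v$ receives 24. Otherwise $\mu(v)\ge-12$
and $v$ receives at least 12.

Suppose $v$ has exactly one big neighbor. If $s=1$, then $k\ge5$, so $v$ ends
with $3k-13>0$. For $(s,t)=(2,0),(2,1),(3,0)$, its charge after (S1) is $3k-4$,
$3k-10$, $3k+5$, respectively. For $(s,t)=(3,1)$, it is $3k-1$ if $u_1$ is on the
3-face, and $3k+1$ if not. Only in this last case can $v$ give charge by (S3),
and then it can afford to. Whenever one of these amounts is negative, $v$ is
needy and its demand equals its deficit.
\end{clmproof}

\begin{clm}
Every small vertex $v$ with $s\ge4$ ends with nonnegative charge.
\end{clm}

\begin{clmproof}
Define the \emph{worth} of a solid edge $vw$ to be $p(vw)$, plus what $v$ gets
along it by (S1), minus what $w$ takes from $v$ by (S2) or (S3). Let $W$ be the
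total worth of the solid edges at $v$. By~\eqref{mu}, it suffices to show that
$W+3k\ge30$.

An edge to a big vertex has worth at least 13. If a vertex $w$ of type A takes
charge from $v$, then $vw$ has worth 5. If a vertex $w$ of type C takes charge
from $v$, then the 3-face at $w$ is $vwb$ with $b$ big, and we \emph{pair} $vw$
with $vb$. Since $w$ has at least $7-s$ ghost neighbors, the pair has total worth
at least $\max\{10,31-3s\}$. Distinct pairs are disjoint. Every remaining edge
has worth at least 6. In particular $W\ge5s$, so we are done if $s\ge6$.

Let $s=5$. If there is a pair, then $W\ge16+3\cdot5$. If there is no pair but $v$
has a big neighbor, then $W\ge13+4\cdot5$. Suppose $v$ has no big neighbor. If
$v\in X$, then $k\ge2$ by~\eqref{nobig}, so $W+3k\ge31$. If $v\notin X$, then no
vertex of type A takes charge from $v$, so $W\ge30$.

Let $s=4$. No vertex of type A takes charge from $v$, so $W\ge24$. If $v$ has a
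big neighbor, then $W\ge19+2\cdot6$ or $W\ge13+3\cdot6$. Suppose $v$ has no big
neighbor. If $v\in X$, then $k\ge2$ by~\eqref{nobig}, which suffices. If
$v\notin X$, then $v$ gives nothing along an edge of a 3-face, since every 3-face
at a needy vertex contains a big vertex. So such edges have worth 7, and the
others have worth at least 8. Thus $W\ge30$ if $t\le1$. If $t=2$, then $W=28$,
and $v$ gets the missing 2 by (S3).
\end{clmproof}

All final charges are nonnegative, while their sum is $-60$. This contradiction
proves Theorem~\ref{thm4}.\hfill$\square$

\section{Arbitrary sets of cycle lengths}
\label{sec4}

Every proper minor-closed class excludes some complete graph. So the following
theorem gives the ``if'' parts of (a) and (b) in the Main Theorem.

\begin{thm}
\label{thmminor}
For each $h\ge5$ there is a constant $C$ such that the following hold for every
graph $G$ with no $K_h$ minor.
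\begin{enumerate}[(i)]
\item If $G$ has no 4-cycle, then $G^2$ is $(\Delta+C)$-degenerate.
\item If $G$ has no even cycle of length at least 6, then $G^2$ is
$(\Delta+C)$-degenerate.
\item If $G$ has no cycle of length $2\bmod4$, then $\chi_\ell(G^2)\le\Delta+C+1$.
\end{enumerate}
\end{thm}

For (iii) we follow~\cite{HHMR,AEH} in reducing the problem to list edge-coloring
a multigraph whose edges are vertices of $G$. Our multigraph is bipartite, so we
can use Galvin's method~\cite{Galvin}, as Borodin, Kostochka, and
Woodall~\cite{BKW} did for sparse graphs. The main work is to show that every
vertex of this multigraph, except possibly one, has only boundedly many neighbors
that are already colored.

\subsection{Two tools}

Let $z=9\binom{h-1}{2}$. Van den Heuvel et al.~\cite{HOQRS} proved that every
graph with no $K_h$ minor has $r$-coloring number at most
$\binom{h-1}{2}(2r+1)$. For $r=4$ this gives a vertex order with the following
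property. For each vertex $v$, at most $z$ vertices that precede $v$ are joined
to $v$ by a path of length at most 4 whose internal vertices all follow $v$.

\begin{lem}
\label{hit}
Let $F$ have no $K_h$ minor, and let $U\subseteq V(F)$ be nonempty. There exist
$v\in U$ and $Z\subseteq V(F)\setminus\{v\}$, with $|Z|\le z$, such that $Z$
meets every path of length at most 4 from $v$ to another vertex of $U$. In
particular, taking $U=V(F)$, some vertex of $F$ has degree at most $z$.
\end{lem}

\begin{proof}
Let $v$ be the last vertex of $U$ in the order above, and let $Z$ be the set of
at most $z$ vertices described there. On each path in question, the first vertex
that precedes $v$ lies in $Z$.
\end{proof}

\begin{lem}
\label{galvin}
Let $H$ be a bipartite multigraph with maximum degree at most $\Delta$, and let
$v_0$ be a vertex of degree $d$. If each edge at $v_0$ has a list of at least $d$
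colors, and each other edge has a list of at least $\Delta$ colors, then the
edges of $H$ can be properly colored from their lists.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the parts of $H$, with $v_0\in A$. By K\H{o}nig's theorem, $H$
has a proper edge-coloring $\varphi$ with colors $1,\ldots,\Delta$. Permute the
colors so that the largest $d$ appear at $v_0$. Draw an arc from $e$ to $f$ if
these edges meet in $A$ and $\varphi(f)<\varphi(e)$, or if they meet in $B$ and
$\varphi(f)>\varphi(e)$. Galvin~\cite{Galvin} showed that this digraph is
kernel-perfect, and hence that the line graph is colorable whenever each list is
larger than the corresponding outdegree. Each edge $e$ has outdegree at most
$(\varphi(e)-1)+(\Delta-\varphi(e))=\Delta-1$. If $e$ is at $v_0$, then the first
term drops by $\Delta-d$, so the outdegree is at most $d-1$.
\end{proof}

\subsection{Dense sets}
\label{sec:dense}

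Proposition~\ref{few} below provides a constant $c$ that depends only on $z$. Fix
an integer $D>c+2z+\binom{z+1}{2}$, and let $C=D^2$. Let $G$ have no $K_h$ minor.
A nonempty set $X\subseteq V(G)$ is \emph{dense} if $G^2[X]$ has minimum degree
greater than $\Delta+C$.

Suppose that $X$ is dense. Keeping the number $\Delta$ fixed, delete edges of
$G$, and vertices outside $X$, for as long as this leaves $G^2[X]$ unchanged. In
this section, a vertex is \emph{big} if its degree in the resulting graph is at
least $D$, and \emph{small} otherwise. We have three properties.
\begin{enumerate}[(P1)]
\item Each vertex outside $X$ has at least two neighbors, all of them in $X$.
\item No 2-vertex outside $X$ has the same neighbors as another 2-vertex.
\item Each small vertex of $X$ has at least two big neighbors.
\end{enumerate}
If (P1) or (P2) failed, then we could delete more. If (P3) failed, then some
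vertex of $X$ would have at most $\Delta+D^2$ neighbors in $G^2$. By (P3), there
is at least one big vertex.

\begin{proof}[Proof of Theorem~\ref{thmminor}(i)]
Suppose that $X$ is dense. Apply Lemma~\ref{hit}, with $U$ the set of big
vertices, to get $v$ and $Z$. Each $x\in N(v)\setminus Z$ is small. We claim that
$x$ has a neighbor $u\ne v$ that lies in $Z$ or has two neighbors in
$Z\cup\{v\}$.

If $x\in X$, let $u\ne v$ be a big neighbor of $x$; then $u\in Z$. If
$x\notin X$, let $u\ne v$ be any neighbor of $x$, so $u\in X$. If $u\notin Z$,
then $u$ is small, and all its big neighbors lie in $Z\cup\{v\}$. So the claim
follows from (P3).

Since $G$ has no 4-cycle, at most $\binom{z+1}{2}$ vertices have two neighbors in
$Z\cup\{v\}$, and each $u$ arises from at most one $x$. Thus
$d(v)\le2z+\binom{z+1}{2}<D$, a contradiction.
\end{proof}

\subsection{Structure of clusters}

Assume now that $G$ has no cycle of length $2\bmod4$, that $X$ is dense, and that
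$G$ has been reduced as in Section~\ref{sec:dense}. A \emph{link} is a 2-vertex
with two big neighbors. All other small vertices are \emph{loose}. Note that a
small vertex with a small neighbor is loose.

Let $M$ be the multigraph on the big vertices in which each link is an edge
joining its two neighbors. An odd cycle of $M$ would give a cycle of length
$2\bmod4$ in $G$. So $M$ has a proper coloring $\sigma$ with colors 0 and 1. Put
$\sigma=0$ on the loose vertices.

Each component of $M$ appears in $G$ with every edge subdivided by its link. We
call this subgraph of $G$ a \emph{cluster}. Contract each cluster to a vertex,
and apply Lemma~\ref{hit} with $U$ the set of clusters. We get a cluster $Q$, and
a set $Z$ of at most $z$ other clusters and loose vertices.

\begin{prop}
\label{few}
There is a constant $c$, depending only on $z$, with the following property. If
$v$ is a big vertex of $Q$ and is not a cut-vertex of $M$, then at most $c$
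neighbors of $v$ are not links.
\end{prop}

\begin{proof}
We keep a family of disjoint connected subgraphs of $G$, called \emph{terminals}.
At first these are $\{v\}$, the members of $Z$, and the subgraph obtained from
$Q$ by deleting $v$ and its links, if this is nonempty. Later we add more loose
vertices as one-vertex terminals. A \emph{port} is a vertex of a terminal that is
not a link. By the choice of $Z$, every path of length at most 4 from $v$ to
another big vertex, with loose internal vertices, contains a port other than $v$.

Any two ports $a$ and $b$ of one terminal are joined inside it by a path,
possibly trivial, of length $2\sigma(a)+2\sigma(b)\bmod4$. Define the
\emph{value} of a path to be its length plus $2\sigma(a)$ for each end $a$ that
is a port, taken modulo 4. When we link up paths through terminals to form a
cycle, the length of the cycle is thus congruent to the sum of their values.

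\begin{clm}
At most $3z+2$ neighbors of $v$ are big vertices or loose 2-vertices.
\end{clm}

\begin{clmproof}
For each big neighbor $x$, take the path $vx$. Now let $x$ be a loose 2-vertex
adjacent to $v$. Its other neighbor $u$ is small, so $x\notin X$ by (P3), and
$u\in X$ by (P1). Take a path $vxuw$ with $w\ne v$ big. By (P2), distinct
vertices $x$ give distinct vertices $u$, so all these paths are internally
disjoint.

At most $z$ of them have an internal vertex in $Z$. Each of the others has odd
value, and ends in one of the at most $z+1$ terminals other than $\{v\}$. Two
that end in the same terminal and have the same value would give a cycle of
length $2\bmod4$. So at most two end in each terminal.
\end{clmproof}

Since $G$ has no 1-vertex, it remains to count the loose $3^+$-vertices $x$
adjacent to $v$. For each such $x$ that is not a terminal, we choose three paths
from $x$ to big vertices, called \emph{legs}. The first leg is the edge $xv$.

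If $x\notin X$, take two more neighbors of $x$; they lie in $X$. The leg through
such a neighbor stops there if the neighbor is big, and otherwise continues to a
big vertex other than $v$, using (P3). If $x\in X$, the second leg is an edge to
a big vertex other than $v$, and the third leg starts with a third edge $xu$. If
$u$ is small and outside $X$, this leg continues to another neighbor of $u$,
which lies in $X$. On reaching a small vertex of $X$, it continues to a big
neighbor. It stops at its first big vertex, which may be $v$.

In each case the legs have length at most 3, and they share no small vertex but
$x$. Together they contain at most three small vertices, all loose. So each leg
contains a port, and we cut it at its first port. We call the result the
\emph{tripod} with center $x$. Its \emph{body} is the set of its vertices that
are not ports. The body contains $x$ and has size at most 3, and at least one leg
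ends at a port other than $v$.

\begin{clm}
If there are $\tau$ terminals, then every family of tripods with pairwise
disjoint bodies has size at most $32\tau^2$.
\end{clm}

\begin{clmproof}
Otherwise some three tripods agree, for each $i\in\{1,2,3\}$, in the terminal
$T_i$ where leg $i$ ends and in the value $a_i$ of that leg. Here $T_1=\{v\}$,
the value $a_1$ is odd, and the $T_i$ are not all equal.

If $T_i\ne T_j$, then legs $i$ and $j$ of two tripods give a cycle of length
$2(a_i+a_j)\bmod4$, so $a_i$ and $a_j$ have the same parity. It follows that all
three values are odd.

Suppose the $T_i$ are distinct. Go from $T_1$ to $T_2$ through the first tripod,
on to $T_3$ through the second, and back to $T_1$ through the third. This gives a
cycle of length $2(a_1+a_2+a_3)\equiv2\pmod4$, a contradiction.

So $T_i=T_j\ne T_l$, where $\{i,j,l\}=\{1,2,3\}$. Legs $i$ and $j$ of one tripod
give a cycle of length $a_i+a_j\bmod4$. Legs $i$ and $l$ of one tripod, with legs
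$j$ and $l$ of another, give a cycle of length $a_i+a_j+2a_l\bmod4$. These two
lengths are even and differ modulo 4, so one is $2\bmod4$, again a contradiction.
\end{clmproof}

Choose a maximal family of tripods with pairwise disjoint bodies, and make each
vertex of these bodies a new terminal. Discard each tripod whose center is now a
terminal, and cut the legs of the others at their first ports. By maximality,
each surviving tripod has a smaller body than before, and it still has a leg
ending at a port other than $v$. The number of terminals has grown from $\tau$ to
at most $\tau+96\tau^2$.

After three such rounds, no tripod survives. So every loose $3^+$-vertex adjacent
to $v$ is a terminal. We began with at most $z+2$ terminals, so their final
number is bounded in terms of $z$ alone.
\end{proof}

\subsection{Proof of Theorem~\ref{thmminor}(ii) and (iii)}

We keep the assumptions and notation of the previous subsection. Since $D>c$,
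Proposition~\ref{few} shows that the component of $M$ corresponding to $Q$ is not
a single vertex. Let $H_0$ be an end-block of this component. Choose
$v_0\in V(H_0)$ so that no other vertex of $H_0$ is a cut-vertex of $M$. For each
$v\in V(H_0)\setminus\{v_0\}$, all links adjacent to $v$ are edges of $H_0$, and
$v$ has at most $c$ other neighbors in $G$.

Let $Y$ be the set of links in $E(H_0)\cap X$, and let $H$ be the spanning
submultigraph of $H_0$ with edge set $Y$. We first check that $Y$ is nonempty.
The simple graph underlying $H_0-v_0$ is a minor of $G$. So, by Lemma~\ref{hit},
some vertex $v\ne v_0$ has at most $z+1$ distinct neighbors in $H_0$. But $v$ is
adjacent to at least $D-c>z+1$ links. Two of these links have the same neighbors,
so they lie in $X$ by (P2).

Links are 2-vertices and are pairwise nonadjacent, so $G^2[Y]$ is the line graph
of $H$. The neighbors of a link $y\in Y$ in $G^2$ are its two ends and their
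neighbors in $G$. Hence the number of them in $X\setminus Y$ is at most
\begin{equation}
\label{outside}
\begin{cases}
c+2+\Delta-d_H(v_0)&\text{if $v_0$ is an end of $y$,}\\
2c+2&\text{otherwise.}
\end{cases}
\end{equation}

For (ii), suppose that $G$ has no even cycle of length at least 6 and has a dense
set $X$. The discussion above applies. Now $M$ has no cycle of length at least 3,
so $H_0$ has just two vertices. Each $y\in Y$ has $d_H(v_0)-1$ neighbors in
$G^2[Y]$. By~\eqref{outside}, its degree in $G^2[X]$ is at most
$\Delta+c+1\le\Delta+C$, a contradiction.

For (iii), assign lists of size $\Delta+C+1$, and suppose that $G^2$ cannot be
colored from them. Let $X$ be a minimal set such that $G^2[X]$ cannot be colored.
Then $X$ is dense, so we obtain $Y$ and $H$ as above. By minimality, we can color
$G^2[X\setminus Y]$. Since $C\ge2c+1$, the bounds in~\eqref{outside} leave at
least $d_H(v_0)$ colors available for each edge of $H$ at $v_0$, and at least
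$\Delta$ for each other edge. Lemma~\ref{galvin} extends the coloring to $Y$, a
contradiction. This proves Theorem~\ref{thmminor}, and with it the Main Theorem.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AEH} O.~Amini, L.~Esperet, and J.~van den Heuvel. A unified approach to
distance-two colouring of graphs on surfaces. \emph{Combinatorica} 33 (2013).
arXiv:0812.1345.

\bibitem{BCP} M.~Bonamy, D.~W. Cranston, and L.~Postle. Planar graphs of girth at
least five are square $(\Delta+2)$-choosable. \emph{J. Combin. Theory Ser. B} 134
(2019), 218--238.

\bibitem{BKW} O.~V. Borodin, A.~V. Kostochka, and D.~R. Woodall. List edge and
list total colourings of multigraphs. \emph{J. Combin. Theory Ser. B} 71 (1997),
184--204.

\bibitem{CCP} I.~Choi, D.~W. Cranston, and T.~Pierron. Degeneracy and colorings
of squares of planar graphs without 4-cycles. arXiv:1806.07204.

\bibitem{survey} D.~W. Cranston. Coloring, list coloring, and painting squares of
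graphs (and other related problems). \emph{Electron. J. Combin.}, Dynamic Survey
DS25, version 2 (2026). arXiv:2210.05915.

\bibitem{DKNS} Z.~Dvo\v{r}\'ak, D.~Kr\'al', P.~Nejedl\'y, and R.~\v{S}krekovski.
Coloring squares of planar graphs with girth six. \emph{European J. Combin.} 29
(2008), 838--849.

\bibitem{Galvin} F.~Galvin. The list chromatic index of a bipartite multigraph.
\emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{HHMR} F.~Havet, J.~van den Heuvel, C.~McDiarmid, and B.~Reed. List
colouring squares of planar graphs. arXiv:0807.3233.

\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich,
and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a
fixed minor. \emph{European J. Combin.} 66 (2017). arXiv:1602.09052.

\bibitem{LW} Y.~Lu and G.~Wang. A proof of Wegner's conjecture for sufficiently
large maximum degree. arXiv:2612.15150.

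\bibitem{WC} W.~Wang and L.~Cai. Labelling planar graphs without 4-cycles with a
condition on distance two. \emph{Discrete Appl. Math.} 156 (2008).

\bibitem{Wegner} G.~Wegner. Graphs with given diameter and a coloring problem.
Technical report, University of Dortmund, 1977.

\bibitem{ZHCL} H.~Zhu, L.~Hou, W.~Chen, and X.~L\"u. The $L(p,q)$-labelling of
planar graphs without 4-cycles. \emph{Discrete Appl. Math.} 162 (2014).

\end{thebibliography}

\end{document}
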